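\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notat}{Notations and Conventions}

\def\hgt{\operatorname{height}}
\def\ann{\operatorname{ann}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\kdim{\operatorname{Kdim}}
\def\rkdim{\operatorname{r.Kdim}}
\def\lkdim{\operatorname{l.Kdim}}
\def\cdim{\operatorname{Cdim}}
\def\gldim{\operatorname{gldim}}
\def\La{\Lambda}
\def\ZZ{\mathbb{Z}}
\def\pp{\mathfrak{p}}
\def\qq{\mathfrak{q}}
\def\Gb{\overline{G}}
\def\Pb{\overline{P}}

\begin{document}

\title{Polycyclic-by-finite group rings are Krull symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be a field or the ring of integers, and let $G$ and $H$ be
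polycyclic-by-finite groups. We prove that every $\La$-central
$\La G$-$\La H$-bimodule that is finitely generated on both sides has
the same Krull dimension on both sides. In particular, the left and
right Krull dimensions of each factor ring of $\La G$ agree. For prime
factor rings, we give a homological formula for the common value.
\end{abstract}

\maketitle

\section*{Introduction}

Must the left and right Krull dimensions of a noetherian ring, in the
sense of Gabriel and Rentschler, be equal? This question and its
version for bimodules, together known as the Krull symmetry problem,
are among the oldest test problems in noncommutative noetherian ring
theory; see \cite[Appendix]{GW} and \cite[6.4]{MR}. Group rings of
polycyclic-by-finite groups $G$ are a natural place to ask them. For
the group algebra $kG$ itself there is no difficulty: Inversion in $G$
yields an anti-automorphism, and both dimensions equal the Hirsch
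number of $G$ \cite{Sm}. Inversion does not preserve ideals, however,
and so it does not answer the question for factor rings. Nor does
Jategaonkar's symmetry theorem for the \textit{classical} Krull
dimension \cite[8.2.8]{J2}, because the two dimensions already differ
for the group algebra of $\ZZ^2\rtimes\ZZ$ with a hyperbolic action.
To our knowledge, the problem has remained open for this class of
rings. We settle it here.

Throughout, $\La$ is a commutative regular noetherian domain of finite
Krull dimension; the main examples are fields and $\ZZ$.

\begin{thm}
Let $G$ and $H$ be polycyclic-by-finite groups, and let $M$ be a
$\La$-central $\La G$-$\La H$-bimodule that is finitely generated on
both sides. Then
$$
\kdim({}_{\La G}M)=\kdim(M_{\La H})\ .
$$
In particular, each factor ring of $\La G$ has the same left and right
Krull dimension.
\end{thm}

Since factor rings are allowed, the Theorem also covers group rings
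over affine commutative algebras and over complete local rings. In the
course of the proof we show, for every prime ideal $P$ of $\La G$, that
\begin{equation} \label{E:formula}
\kdim(\La G/P)=\max_N\, j(N)-j(\La G/P)\ ,
\end{equation}
where $j$ is the grade over $\La G$ and $N$ ranges over the nonzero
finitely generated $\La G/P$-modules. The inequality $\le$ is a standard
consequence of the Auslander condition. The work lies in the reverse
inequality, which fails for the enveloping algebra of
$\mathfrak{sl}_2$.

Krull symmetry is known for bimodules of dimension zero \cite{Le} and
over fully bounded noetherian rings \cite{J1}; the latter result
includes the Theorem for abelian-by-finite groups. Enveloping algebras
of solvable Lie algebras are treated in \cite{H}, \cite{BS} and
\cite{Po}. For quantum tori, McConnell and Pettit \cite{MP} showed that
the Krull dimension is the global dimension, and Brookes \cite{Br}
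determined its value. Closest to our arguments is the work of Goodearl
and Lenagan \cite{GL2}, who computed the Krull dimension of skew Laurent
extensions of commutative rings by commuting automorphisms. We use a
variant of their notion of the height of a module. The new point is that
heights can be bounded below by grades through any number of skew
Laurent extensions, with no commutativity assumption on the
automorphisms. Roseblade's description of the primes of $kG$ \cite{R2}
then carries this estimate over to group rings.

\begin{notat}
All rings are noetherian on both sides. Modules are finitely generated
right modules unless the context indicates otherwise, and we freely use
left-hand versions of our results. A bimodule is \textit{noetherian} if
it is finitely generated on both sides, and bimodules over
$\La$-algebras are always $\La$-central. The symbol $\subset$ allows
equality. We write $h(G)$ for the Hirsch number of $G$.
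\end{notat}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries} \label{prelim}

\subsection{Grade} \label{grade}
The \textit{grade} of a module $M$ over a ring $R$ is
$$
j(M)=j_R(M)=\inf\{i\mid \Ext^i_R(M,R)\neq 0\}\ ,
$$
so that $j(0)=\infty$. Twisting $M$ by an automorphism of $R$ does not
affect its grade. The ring $R$ is \textit{Auslander regular} if it has
finite global dimension and, for every left or right module $M$, all
submodules of $\Ext^i_R(M,R)$ have grade at least $i$. The following
standard facts will be used.\smallskip

(i) If $R\subset S$ and $S$ is flat over $R$ on both sides, then
$$
\Ext^i_S(M\otimes_RS,S)\cong S\otimes_R\Ext^i_R(M,R)\ .
$$
Thus $j_S(M\otimes_RS)=j_R(M)$ when $S$ is free on both
sides.\smallskip

(ii) (Rees) If $u\in R$ is a regular normal nonunit and $Mu=0$, then
$j_R(M)=j_{R/uR}(M)+1$.\smallskip

(iii) If $R$ is Auslander regular, then the grades of the nonzero
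modules are bounded by $\gldim R$, and
$j(M)=\min\{j(M'),j(M/M')\}$ for every submodule $M'$ of $M$.\smallskip

(iv) If $R$ is Auslander regular and $M\neq0$, then a descending chain
of submodules of $M$ has only finitely many factors of grade $j(M)$. For
(iii) and (iv), see \cite[\S1]{Bj} or \cite[\S4]{Lv}.\smallskip

(v) If $R$ is Auslander regular and $\sigma$ is an automorphism of $R$,
then $R[x;\sigma]$ and $R[x^{\pm1};\sigma]$ are Auslander regular; see
\cite[Theorem 4.2]{E} and \cite[Proposition 2.1]{ASZ}.\smallskip

(vi) A commutative regular domain $C$ of finite Krull dimension is
Auslander regular. If $\pp\subset\qq$ are primes of $C$, then
$j(C/\qq)=\hgt\qq$ and $\hgt(\qq/\pp)=\hgt\qq-\hgt\pp$.\smallskip

We record two well-known consequences.

\begin{lem}
Let $R$ be a ring for which the conclusions of \textup{(iii)} and
\textup{(iv)} hold, with some finite bound on the grades.
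\begin{enumerate}
\item[a.] If $M\neq0$ and all nonzero subfactors of $M$ have grade at
most $n$, then $\kdim(M)\le n-j(M)$.
\item[b.] If $P$ is a prime ideal and $I\supsetneq P$ is an ideal, then
$j(R/I)>j(R/P)$.
\end{enumerate}
\end{lem}

\begin{proof}
In a descending chain of submodules of $M$, almost all factors have
grade greater than $j(M)$. So (a) follows by induction on $n-j(M)$. For
(b), put $\overline{R}=R/P$ and choose a regular element $c$ of
$\overline{R}$ in $I/P$. All factors of the chain
$(c^i\overline{R})_{i\ge0}$ are isomorphic to
$\overline{R}/c\overline{R}$. By (iv), this module has larger grade than
$\overline{R}$, and it maps onto $R/I$.
\end{proof}

\subsection{Canonical dimension} \label{canon}
Let $G$ be polycyclic-by-finite. If $K$ is a subgroup of finite index,
then $\La G\cong\Hom_{\La K}(\La G,\La K)$, and so
\begin{equation} \label{E:shapiro}
\Ext^i_{\La G}(M,\La G)\cong\Ext^i_{\La K}(M,\La K)
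\end{equation}
for every $\La G$-module $M$. We may choose $K$ to be poly-$\ZZ$. Then
$\La K$ is an iterated skew Laurent extension of $\La$, and hence is
Auslander regular. Therefore, Lemma \ref{grade} and the conclusions of
(\ref{grade}\,iii,\,iv) apply to $\La G$; cf.~\cite[\S6]{BZ}. We put
$$
\cdim M=h(G)-j_{\La G}(M)\ .
$$
When $\La$ is a field, this is the \textit{canonical dimension} of
\cite{YZ}. In general it may be negative, but it is bounded below on
nonzero modules.

\begin{lem}
Let $M$ be a nonzero $\La G$-module and let $K$ be a subgroup of $G$.
\begin{enumerate}
\item[a.] If $K$ has finite index in $G$, then $\cdim M_{\La K}=\cdim M$.
\item[b.] The same holds if $K$ is normal and $M$ is finitely generated
over $\La K$.
\item[c.] If $K$ is normal and acts trivially on $M$, then
$\cdim M_{\La[G/K]}=\cdim M$.
\item[d.] If $H$ is polycyclic-by-finite and $L$ is a noetherian
$\La G$-$\La H$-bimodule, then
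$\cdim({}_{\La G}L)=\cdim(L_{\La H})$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \eqref{E:shapiro}. For the rest, we use that a
polycyclic-by-finite group $\Gamma$ is virtually a Poincar\'e duality
group of dimension $h(\Gamma)$; see \cite[VIII.10]{Bn}. Thus, for an
arbitrary $\La$-module $E$,
\begin{equation} \label{E:PD}
H^i(\Gamma,E\otimes_\La\La\Gamma)\cong
\begin{cases} E & \text{if $i=h(\Gamma)$,}\\ 0 & \text{otherwise.}
\end{cases}
\end{equation}

(b) Consider the spectral sequence
$$
H^p(G/K,\Ext^q_{\La K}(M,\La G))\Longrightarrow
\Ext^{p+q}_{\La G}(M,\La G)\ .
$$
Decompose $\La G$ according to the cosets of $K$. Since $M$ is finitely
generated over the noetherian ring $\La K$, this decomposes
$\Ext^q_{\La K}(M,\La G)$ into a direct sum whose summands are permuted
regularly by $G/K$. Hence this $G/K$-module is isomorphic to
$\Ext^q_{\La K}(M,\La K)\otimes_\La\La[G/K]$. By \eqref{E:PD},
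$$
\Ext^{q+h(G/K)}_{\La G}(M,\La G)\cong\Ext^q_{\La K}(M,\La K)
$$
for all $q\in\ZZ$, and (b) follows because $h(G)=h(K)+h(G/K)$.

(c) The same decomposition and \eqref{E:PD} show that $H^q(K,\La G)$
vanishes for $q\ne h(K)$, and that it is a free $\La[G/K]$-module of
rank one for $q=h(K)$. The spectral sequence
$$
\Ext^p_{\La[G/K]}(M,H^q(K,\La G))\Longrightarrow
\Ext^{p+q}_{\La G}(M,\La G)
$$
now gives $j_{\La G}(M)=j_{\La[G/K]}(M)+h(K)$.

(d) Make $L$ a right $\La[G\times H]$-module by
$m\cdot(g,g')=g^{-1}mg'$. Converting a left $\La G$-module into a right
one by inversion preserves the grade. So (b), applied to the normal
subgroups $G$ and $H$, shows that both sides are equal to
$\cdim L_{\La[G\times H]}$.
\end{proof}

\begin{rem}
Symmetry of the canonical dimension, as in (d), was proved for graded
bimodules in \cite{YZ}. A related duality for bimodules over division
algebras appears in \cite{LT}.
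\end{rem}

\subsection{Bimodules and Krull dimension} \label{bimod}
Let $M$ be a nonzero noetherian $R$-$S$-bimodule.\smallskip

(i) Since ${}_RM$ is finitely generated, $S/\ann M_S$ embeds in a finite
direct sum of copies of $M_S$. Hence $M_S$ and $(S/\ann M_S)_S$ have the
same Krull dimension. If $S=\La H$, they also have the same canonical
dimension. Taking $M=\La G/I$ in Lemma \ref{canon}(d), we see that
$\cdim(\La G/I)$ can be computed on either side. Thus, for $R=\La G$ and
$S=\La H$, the same lemma gives
\begin{equation} \label{E:csym}
\cdim(\La G/\ann_{\La G}M)=\cdim(\La H/\ann M_{\La H})\ .
\end{equation}

(ii) Choose a nonzero sub-bimodule of $M$ with maximal left annihilator
and, inside it, one with maximal right annihilator. Both annihilators of
the resulting bimodule are prime. By iteration, $M$ has a finite series
of sub-bimodules in which every factor has prime annihilators on both
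sides.\smallskip

(iii) Suppose that $R$ and $S$ satisfy the strong second layer condition
on both sides, and let $P$ be a prime ideal of $R$ containing $\ann_RM$.
Then $M$ has a nonzero bimodule subfactor that is annihilated by $P$ and
is torsion free as a left $R/P$-module. This lying over property is
\cite[12.3]{GW}; we use it as in the proof of
\cite[Proposition 2.2]{LL}. In view of (ii), the subfactor may be chosen
to have left annihilator $P$ and a prime right annihilator. Group rings
of polycyclic-by-finite groups over commutative noetherian rings satisfy
the hypothesis \cite[A.4.6]{J2}.\smallskip

(iv) Restriction from $\La G$ to $\La K$, for a subgroup $K$ of finite
index, preserves the Krull dimension of modules. For normal $K$ this is
\cite[10.1.10]{MR}, and one reduces to that case through the core of
$K$; cf.~\cite[1.4(iii)]{LL}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Skew Laurent Extensions} \label{laurent}

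\textit{No groups occur in this section. Its purpose is to produce long
chains of submodules from a single module of large grade.}

\subsection{Heights of modules} \label{heights}
Let $X$ and $N$ be modules over a ring $R$, with $N\neq0$. We define the
statement $\hgt(X:N)\ge d$ by recursion on $d\ge0$.
\begin{itemize}
\item $\hgt(X:N)\ge0$ means that some nonzero submodule of $N$ is
isomorphic to a subfactor of $X$.
\item $\hgt(X:N)\ge d+1$ means that $X$ has an infinite chain of
submodules $X_0\supset X_1\supset\cdots$ with
$\hgt(X_i/X_{i+1}:N)\ge d$ for all $i$.
\end{itemize}
This is modelled on the heights of simple modules in \cite{GL1} and
\cite{GL2}. By induction on $d$, one has $\hgt(X:N)\ge d$ whenever
$\hgt(X':N')\ge d$ for some subfactor $X'$ of $X$ and some nonzero
submodule $N'$ of $N$. In particular, $\hgt(X:N)\ge d+1$ implies
$\hgt(X:N)\ge d$. Moreover,
\begin{equation} \label{E:ht}
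\hgt(X:N)\ge d\quad\Longrightarrow\quad\kdim(X)\ge d\ .
\end{equation}

Heights carry more information than Krull dimension, and the extra
information allows them to be moved across a bimodule.

\begin{lem}
Let $R$ be a prime ring, and let $L$ be a noetherian $R$-$S$-bimodule
that is faithful over $R$. Let $N\neq0$ be an $R$-module all of whose
nonzero submodules are faithful. If $\hgt(R:N)\ge d$, then
$\kdim(L_S)\ge d$.
\end{lem}

\begin{proof}
As in (\ref{bimod}\,i), ${}_RR$ embeds in a finite direct sum of copies
of ${}_RL$. So ${}_RL$ is not torsion. Finitely generated torsion free
modules over $R$ embed in free modules \cite[3.4.3]{MR}, and therefore
the trace ideal $T=\sum f(L)$, with $f$ running over
$\Hom({}_RL,{}_RR)$, is nonzero.

We claim, for right ideals $I'\subset I$ of $R$, that
$$
\hgt(I/I':N)\ge d\quad\Longrightarrow\quad\kdim(IL/I'L)_S\ge d\ .
$$
Let $d=0$. Then $I/I'$ has a faithful subfactor and so is faithful. If
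$IL=I'L$, then applying the maps $f$ gives $IT=I'T\subset I'$, which is
impossible. Hence $IL/I'L\neq0$. For $d>0$, there is a chain of right
ideals $I\supset I_0\supset I_1\supset\cdots\supset I'$ with
$\hgt(I_i/I_{i+1}:N)\ge d-1$ for all $i$. By induction, every factor of
the chain $(I_iL)_{i\ge0}$ has Krull dimension at least $d-1$. This
proves the claim, and the Lemma is the case $I=R$, $I'=0$.
\end{proof}

\subsection{Grade under restriction} \label{restrict}
In this subsection and the next, $B$ is an Auslander regular ring and
$R=B[x^{\pm1};\sigma]$. An $R$-module need not be finitely generated
over $B$, but its grade still constrains the grades of its finitely
generated $B$-submodules.

\begin{lem}
Let $N$ be an $R$-module, and let $M\neq0$ be a finitely generated
$B$-submodule with $N=MR$. Then
$$
j_B(M)\le j_R(N)\le j_B(M)+1\ .
$$
\end{lem}

\begin{proof}
The first inequality holds because $N$ is an image of $M\otimes_BR$. For
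the second, let $t$ be a central indeterminate, and let $T$ be the
subring of $R[t^{\pm1}]$ generated by $B$, $t$ and $y=xt$. Then
$T=B[t][y;\sigma]$ is Auslander regular. The element $u=ty$ is regular
and normal in $T$, and $R[t^{\pm1}]=T[u^{-1}]$. Put
$$
L=MT\subset N[t^{\pm1}]\qquad\text{and}\qquad n=j_T(L)\ .
$$
Both $t$ and $u$ act injectively on $L$, and
$L\otimes_TT[u^{-1}]\cong N[t^{\pm1}]$. The factors of the chain
$(Lt^i)_{i\ge0}$ are copies of $L/Lt$, and those of $(Lu^i)_{i\ge0}$ are
twists of $L/Lu$ by automorphisms of $T$. Hence (\ref{grade}\,iv) gives
\begin{equation} \label{E:drop}
j_T(L/Lt)\ge n+1\qquad\text{and}\qquad j_T(L/Lu)\ge n+1\ .
\end{equation}

Grade $T$ and $L$ by the degree in $t$. Then $T_0=B$ and $L_0=M$. So
$L/Lt$ maps onto $M$, regarded as a $T$-module annihilated by $t$ and
$y$. Two applications of (\ref{grade}\,ii) give $j_T(M)=j_B(M)+2$.
Together with \eqref{E:drop}, this shows that $n\le j_B(M)+1$.

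It remains to prove $j_R(N)\le n$. Since $u$ acts injectively on $L$, we
have $\Tor_i^T(L,T/uT)=0$ for $i>0$, whence
$$
\Ext^{n-1}_T(L,T/uT)\cong\Ext^{n-1}_{T/uT}(L/Lu,T/uT)\ .
$$
The right side is zero, by \eqref{E:drop} and (\ref{grade}\,ii). The
exact sequence $0\to T\xrightarrow{u}T\to T/uT\to0$ now shows that $u$
acts injectively on the nonzero left module $E=\Ext^n_T(L,T)$. Thus
$T[u^{-1}]\otimes_TE\neq0$, and (\ref{grade}\,i) yields
$$
j_R(N)=j_{R[t^{\pm1}]}(N[t^{\pm1}])\le n\ . \qedhere
$$
\end{proof}

\subsection{Induced modules} \label{induced}
The next Lemma describes what happens when the grade does go up.

\begin{lem}
Let $N$ be an $R$-module and let $M\neq0$ be a finitely generated
$B$-submodule. Suppose that, for every nonzero submodule $M'$ of $M$,
the multiplication map $M'\otimes_BR\to N$ has a nonzero kernel. Then
$\hgt(M'\otimes_BR:N)\ge1$ for every such $M'$.
\end{lem}

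\begin{proof}
Write $M'\otimes_BR=\bigoplus_{i\in\ZZ}M'\otimes x^i$, a direct sum of
$B$-submodules, and let $Y$ be the kernel in question. Since $Y$ is
stable under $x^{\pm1}$, there is a smallest $r\ge0$ such that
$$
Y_r=Y\cap\bigoplus_{i=0}^rM'\otimes x^i\neq0\ .
$$
Taking the term of degree zero is a $B$-linear map $\pi:Y_r\to M'$. It
is injective, for otherwise multiplication by $x^{-1}$ would contradict
the choice of $r$. Put $M''=\pi(Y_r)$. The inverse of $\pi$ extends to
an $R$-linear map $\varphi:M''\otimes_BR\to Y$, and
$$
\varphi(m\otimes x^i)=m\otimes x^i+\text{terms of higher degree}
$$
for $m\in M''$. Hence $\varphi$ is injective.

Thus $M'\otimes_BR$ contains a copy of $M''\otimes_BR$, with
$0\ne M''\subset M'$, and the factor by this copy maps onto the nonzero
submodule $M'R$ of $N$. The same argument applies to $M''$. Continuing
in this way, we obtain an infinite descending chain in $M'\otimes_BR$,
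each factor of which maps onto a nonzero submodule of $N$.
\end{proof}

\subsection{Height and grade} \label{main}
We can now prove the estimate on which the Theorem rests. The ideal
$\pp$ below need not be stable under the automorphisms involved.

\begin{prop}
Let $C$ be a division ring or a commutative regular domain of finite
Krull dimension, and let
$$
R=C[x_1^{\pm1};\sigma_1][x_2^{\pm1};\sigma_2]\cdots[x_s^{\pm1};\sigma_s]
$$
be an iterated skew Laurent extension. Let $\pp$ be a prime ideal of $C$
and let $N$ be a nonzero $R$-module with $N\pp=0$. Then
$$
\hgt(R/\pp R:N)\ge j_R(N)-\hgt\pp\ .
$$
\end{prop}

\begin{proof}
The right side is nonnegative, because $N$ is an image of a finite
direct sum of copies of $R/\pp R\cong C/\pp\otimes_CR$. We may replace
$N$ by a nonzero submodule of largest possible grade. So assume that all
nonzero submodules of $N$ have the same grade, $n$. We use induction on
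$s$.

Let $s=0$. If $C$ is a division ring, then $n=0$ and the assertion is
clear. Otherwise, $N$ contains a copy of $C/\qq$ for some prime
$\qq\supset\pp$, and $\hgt\qq=n$. By (\ref{grade}\,vi), there is a chain
of primes
$$
\pp=\pp_0\subsetneq\pp_1\subsetneq\cdots\subsetneq\pp_d=\qq
\qquad\text{with }d=n-\hgt\pp\ .
$$
For $a\in\pp_{i+1}\setminus\pp_i$, every factor of the chain
$(a^r(C/\pp_i))_{r\ge0}$ maps onto $C/\pp_{i+1}$. Descending induction
on $i$ gives $\hgt(C/\pp_i:N)\ge d-i$, and the case $i=0$ is our
assertion.

Now let $s>0$ and write $R=B[x^{\pm1};\sigma]$. Among the nonzero
finitely generated $B$-submodules of $N$, choose one, $M$, whose grade
$m$ is as large as possible. Then all nonzero submodules of $M$ have
grade $m$. Put $e=n-m$. By Lemma \ref{restrict}, applied to $MR$, we
have $e=0$ or $e=1$. We claim that
\begin{equation} \label{E:gain}
\hgt(M'\otimes_BR:N)\ge e\qquad\text{for all submodules }
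0\ne M'\subset M\ .
\end{equation}
If $e=0$, this holds because $M'\otimes_BR$ maps onto $M'R$. If $e=1$,
then $M'\otimes_BR$ has grade $m$ while its image $M'R$ has grade $m+1$.
So the multiplication map is not injective, and Lemma \ref{induced}
gives \eqref{E:gain}.

The functor $-\otimes_BR$ is exact. Using \eqref{E:gain} for $d=0$ and
induction on $d$, we conclude that every $B$-module $X$ satisfies
$$
\hgt(X:M)\ge d\quad\Longrightarrow\quad\hgt(X\otimes_BR:N)\ge d+e\ .
$$
Finally, $M\pp=0$, and so $\hgt(B/\pp B:M)\ge m-\hgt\pp$ by the
induction on $s$. Taking $X=B/\pp B$ finishes the proof.
\end{proof}

\begin{cor}
For $R$ as in the Proposition, $\lkdim R=\rkdim R=\gldim R$.
\end{cor}

\begin{proof}
Put $d=\gldim R$. Lemma \ref{grade}(a) gives $\rkdim R\le d$. If $X$ is
a left module of projective dimension $d$, then $N=\Ext^d_R(X,R)$ is a
nonzero right module of grade at least $d$. So $\rkdim R\ge d$, by the
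Proposition with $\pp=0$ and \eqref{E:ht}. The left side is handled in
the same way.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The proof} \label{proof}

\textit{From now on, $G$ and $H$ are polycyclic-by-finite groups.}

\subsection{Basic primes} \label{basic}
Suppose that $\Gb$ is a homomorphic image of $G$ having a central free
abelian subgroup $Z$ with $\Gb/Z$ poly-$\ZZ$. Then $\La Z$ is a
commutative regular domain of finite Krull dimension, and $\La\Gb$ is an
iterated skew Laurent extension of $\La Z$. If $\pp$ is a prime ideal of
$\La Z$, then $\La\Gb/\pp\La\Gb$ is an iterated skew Laurent extension
of $\La Z/\pp$, and hence is a domain. The preimage of $\pp\La\Gb$ in
$\La G$ is therefore a prime ideal. Primes that arise in this way will
be called \textit{basic}.

\begin{lem}
Let $P$ be a basic prime of $\La G$ and let $N$ be a nonzero
$\La G/P$-module. Then:
\begin{enumerate}
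\item[a.] $\hgt(\La G/P:N)\ge\cdim(\La G/P)-\cdim N$;
\item[b.] there is a nonzero left $\La G/P$-module $N^*$ with
$\cdim N^*\le\cdim N$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{canon}(c), we may assume that $G=\Gb$ and $P=\pp\La G$.
Then $j(\La G/P)=\hgt\pp$, by (\ref{grade}\,i,\,vi), and so (a) is
Proposition \ref{main}. For (b), put $n=j(N)$ and
$N^*=\Ext^n_{\La G}(N,\La G)$. This left module is nonzero, and its
grade is at least $n$ because $\La G$ is Auslander regular. Since $\pp$
is central and annihilates $N$, it annihilates $N^*$ as well.
\end{proof}

\subsection{Passing to a subgroup of finite index} \label{reduce}
A prime ideal $P$ of a group ring of $G$ is \textit{faithful} if the
normal subgroup $P^\dag=G\cap(1+P)$ is trivial. We write $\Delta(G)$ for
the FC-center of $G$. The following results of Roseblade
\cite[Theorems C1 and C2]{R2} are all that we need to know about his
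\textit{orbitally sound} groups.
\begin{itemize}
\item $G$ has an orbitally sound normal subgroup of finite index, and
homomorphic images of orbitally sound groups are orbitally sound.
\item If $G$ is orbitally sound and $k$ is a field, then each faithful
prime $P$ of $kG$ satisfies $P=(P\cap k\Delta(G))kG$.
\end{itemize}
The last equation says that $P$ contains, along with each of its
elements, the components of that element along the cosets of
$\Delta(G)$.

\begin{lem}
Let $P$ be a prime ideal of $\La G$ and let $N$ be a nonzero
$\La G/P$-module. Then there are a subgroup $G_0$ of finite index in
$G$, a basic prime $P_0$ of $\La G_0$ and a nonzero $\La G_0$-submodule
$N_0$ of $N$ such that
\begin{equation} \label{E:reduce}
P\cap\La G_0\subset P_0\ ,\quad N_0P_0=0\ ,\quad
\cdim(\La G_0/P_0)=\cdim(\La G/P)\ .
\end{equation}
\end{lem}

\begin{proof}
First, let $G_0$ be any normal subgroup of finite index in $G$. Then
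$I=P\cap\La G_0$ is a $G$-prime ideal, and so it is the intersection of
a finite $G$-orbit of primes, namely the primes minimal over $I$. The
product of these primes annihilates $N$. Hence one of them, $P_0$,
annihilates a nonzero $\La G_0$-submodule $N_0$ of $N$. Further,
$\La G/P$ is a finitely generated $\La G_0/I$-module containing
$\La G_0/I$, and the latter is a subdirect product of the modules
$\La G_0/P_0^g$, all of which have the same grade. So
(\ref{grade}\,iii) and Lemma \ref{canon}(a) give the last equation in
\eqref{E:reduce}. Thus \eqref{E:reduce} can be achieved for every normal
$G_0$, with $P_0$ minimal over $I$, and it remains to make $P_0$ basic.

Applying the previous paragraph once, we may assume that $G$ is
orbitally sound. Let $\Pb$ be the image of $P$ in $\La\Gb$, where
$\Gb=G/P^\dag$, and put $\Delta=\Delta(\Gb)$. Let $k$ be the field of
fractions of $\La/(\Pb\cap\La)$. The elements of $\La\setminus\Pb$ are
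central, and hence regular modulo $\Pb$. So $\Pb$ is the full preimage
of a faithful prime of $k\Gb$. By Roseblade's theorem, $\Pb$ contains
the components of its elements along the cosets of $\Delta$.

Since $\Delta$ is finitely generated, its centralizer has finite index
in $\Gb$. We can therefore choose a normal subgroup $\Gb_0$ of finite
index in $\Gb$ that is torsion free, centralizes $\Delta$, and has
poly-$\ZZ$ image in $\Gb/\Delta$. Then $Z=\Gb_0\cap\Delta$ is a central
free abelian subgroup of $\Gb_0$, the group $\Gb_0/Z$ is poly-$\ZZ$, and
$$
\Pb\cap\La\Gb_0=(\Pb\cap\La Z)\La\Gb_0\ .
$$
Let $G_0$ be the preimage of $\Gb_0$ in $G$, and choose $P_0$ and $N_0$
as in the first paragraph. Then $P_0$ is the preimage of a prime $\Pb_0$
of $\La\Gb_0$ that is minimal over $(\Pb\cap\La Z)\La\Gb_0$. Because $Z$
is central, $\pp=\Pb_0\cap\La Z$ is prime. The ideal $\pp\La\Gb_0$ is
prime by (\ref{basic}), and it lies between $(\Pb\cap\La Z)\La\Gb_0$ and
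$\Pb_0$. Consequently $\Pb_0=\pp\La\Gb_0$, and $P_0$ is basic.
\end{proof}

\subsection{Prime factor rings} \label{prime}
For a prime ideal $P$ of $\La G$, put
$$
\mu(P)=\min\{\cdim N\mid N\text{ a nonzero right $\La G/P$-module}\}\ .
$$
The next result contains formula \eqref{E:formula}.

\begin{prop}
For every prime ideal $P$ of $\La G$,
$$
\lkdim(\La G/P)=\rkdim(\La G/P)=\cdim(\La G/P)-\mu(P)\ .
$$
\end{prop}

\begin{proof}
Put $d=\cdim(\La G/P)-\mu(P)$. By Lemma \ref{grade}(a), we have
$\rkdim(\La G/P)\le d$. Choose a $\La G/P$-module $N$ with
$\cdim N=\mu(P)$, and let $G_0$, $P_0$ and $N_0$ be as in Lemma
\ref{reduce}. Then $\cdim N_0\le\mu(P)$. Lemma \ref{basic}(a) and
\eqref{E:ht} give $\rkdim(\La G_0/P_0)\ge d$. Applied on the left, to
the module $N_0^*$ of Lemma \ref{basic}(b), they give
$\lkdim(\La G_0/P_0)\ge d$.

Now $\La G_0/P_0$ is a $\La G_0$-module subfactor of $\La G/P$ on either
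side. By (\ref{bimod}\,iv), both Krull dimensions of $\La G/P$ are at
least $d$. Thus
$$
\rkdim(\La G/P)=d\le\lkdim(\La G/P)\ .
$$
Interchanging left and right in this argument, we also obtain
$\lkdim(\La G/P)\le\rkdim(\La G/P)$.
\end{proof}

\subsection{Proof of the Theorem} \label{pf}
By (\ref{bimod}\,ii), we may assume that the left annihilator $P$ and
the right annihilator $Q$ of $M$ are prime. In view of
(\ref{bimod}\,i), we must show that $\La G/P$ and $\La H/Q$ have the
same Krull dimension; by Proposition \ref{prime}, the side on which it
is computed is immaterial. By symmetry, it suffices to prove
$\kdim(\La G/P)\le\kdim(\La H/Q)$. Since
$\cdim(\La G/P)=\cdim(\La H/Q)$, by \eqref{E:csym}, this amounts to
\begin{equation} \label{E:goal}
\mu(Q)\le\mu(P)\ .
\end{equation}

Fix a $\La G/P$-module $N$ with $\cdim N=\mu(P)$. Consider the triples
$(G_1,P_1,N_1)$ in which $G_1$ is a subgroup of finite index in $G$,
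$P_1$ is a prime of $\La G_1$ containing $P\cap\La G_1$, and $N_1$ is a
nonzero $\La G_1$-submodule of $N$ with $N_1P_1=0$. Choose a triple for
which $\cdim(\La G_1/P_1)$ is as small as possible. By Lemma
\ref{reduce}, we may assume that $P_1$ is basic. Put $R=\La G_1/P_1$.
Lemma \ref{basic}(a) gives
\begin{equation} \label{E:low}
\hgt(R:N_1)\ge\cdim R-\cdim N_1\ge\cdim R-\mu(P)\ .
\end{equation}
Moreover, every nonzero submodule of $N_1$ is faithful over $R$. For
otherwise some nonzero submodule of $N_1$ would have a prime annihilator
strictly containing $P_1$, and Lemma \ref{grade}(b) would contradict our
choice of triple.

Next, view $M$ as a noetherian $\La G_1$-$\La H$-bimodule. Its left
annihilator is $P\cap\La G_1$, which is contained in $P_1$. By
(\ref{bimod}\,iii), it has a bimodule subfactor $L$ whose left
annihilator is $P_1$ and whose right annihilator is a prime $Q_1$ of
$\La H$. Of course $Q_1\supset Q$. Put $S=\La H/Q_1$. Then
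$\cdim S=\cdim R$, by \eqref{E:csym}. Lemma \ref{heights} and
\eqref{E:low} now show that
$$
\kdim(S)\ge\kdim(L_S)\ge\cdim S-\mu(P)\ .
$$
On the other hand, $\kdim(S)=\cdim S-\mu(Q_1)$, by Proposition
\ref{prime}. Hence $\mu(Q_1)\le\mu(P)$. Every $S$-module is a
$\La H/Q$-module, and so $\mu(Q)\le\mu(Q_1)$. This proves
\eqref{E:goal}, and with it the first assertion of the Theorem. The
second is the case $H=G$ and $M=\La G/I$. \hfill\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding remarks} \label{remarks}

A link between two prime ideals of $\La G$ is given by a bimodule
subfactor of $\La G$ having these primes as annihilators. The Theorem
therefore shows that $\kdim(\La G/P)$ is constant as $P$ runs through a
clique. The corresponding fact for the classical Krull dimension follows
from \cite[8.2.8]{J2}.

In two cases, the term $\mu(P)$ can be eliminated from Proposition
\ref{prime}. By another theorem of Roseblade \cite{R1}, simple
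$\ZZ G$-modules are finite, and simple $kG$-modules are finite
dimensional when $k$ is algebraic over a finite field. Lemma
\ref{canon}(b), with $K=1$, shows that these modules have canonical
dimension $-1$ and $0$, respectively. Since every nonzero module has a
simple image, we obtain, for all primes $P$ of these rings,
\begin{align*}
\kdim(\ZZ G/P)&=h(G)+1-j(\ZZ G/P)\ ,\\
\kdim(kG/P)&=h(G)-j(kG/P)\ .
\end{align*}
Over other fields $\mu(P)$ can be positive. This happens, for instance,
when $G$ is the discrete Heisenberg group and $kG/P$ is a simple quantum
torus.

Corollary \ref{main} and \cite[10.1.10]{MR} show that Krull symmetry
also holds for each crossed product $C*G$ of a polycyclic-by-finite
group over a division ring, or over a commutative regular domain of
finite Krull dimension. This statement concerns the ring $C*G$ alone and
leaves open the following
\bigskip\newline
\textbf{Question.}
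\textit{Let $C$ be an arbitrary commutative noetherian ring and let $G$
be polycyclic-by-finite. Does every noetherian bimodule over a crossed
product $C*G$ have equal left and right Krull dimensions?}
\bigskip\newline
Two points delimit the method used here:
\begin{itemize}
\item Centrality of $\La$ on the bimodule is needed for Lemma
\ref{canon}(d). It is automatic for $\La=\ZZ$, for prime fields, and for
subfactors of $\La G$, but we do not know whether it can be dropped in
general.
\item Proposition \ref{main} does not extend to arbitrary iterated Ore
extensions. The enveloping algebra of $\mathfrak{sl}_2(\mathbb{C})$ is
such an extension and is Auslander regular of global dimension $3$, but
its Krull dimension is $2$ \cite{SP}.
\end{itemize}

\end{document}
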